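\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\case}[1]{\par\smallskip\noindent\textsc{#1}}
\newcommand{\ltl}{\mathsf{LTL}}
\newcommand{\X}{\mathtt{X}}
\newcommand{\U}{\mathbin{\mathtt{U}}}
\newcommand{\UL}{\mathtt{U}\mathsf{L}}
\newcommand{\UR}{\mathtt{U}\mathsf{R}}
\newcommand{\foc}{\mathsf{f}}
\newcommand{\unf}{\mathsf{u}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sep}{\sslash}
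\newcommand{\sts}{\bar\sigma}
\newcommand{\pos}[2]{\langle #1,{+}#2\rangle}
\newcommand{\ngt}[2]{\langle #1,{-}#2\rangle}
\newcommand{\calci}{\mathsf{LNS^{\infty}_{LTL}}}
\newcommand{\calccyc}{\mathsf{LNS^{cyc}_{LTL}}}

\title{Fair Search and One-Pass Unraveling:\\ A Short Proof of the Lyon--Zenger Correspondence for LTL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lyon and Zenger proved that their non-wellfounded and cyclic linear nested sequent calculi for linear temporal logic are sound and complete, and connected the two by syntactic transformations. We give a short, self-contained proof of these results for the same calculi. Completeness follows from a single \emph{fair} proof-search, with no auxiliary rules, games or determinacy. Unraveling takes a single pass, once sequents are compared up to an \emph{inert prefix}, and its correctness follows from the fact that a walk alternately enters and leaves a subtree. The argument also shows that the unfocusing rule is redundant in both calculi.
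\end{abstract}

\section{Introduction}

A cut-free proof of a temporal formula may have to unfold a fixed point forever. \emph{Non-wellfounded proofs} allow this, provided that each infinite branch makes progress in a suitable sense. \emph{Cyclic proofs} describe such arguments finitely, by letting a leaf refer back to one of its ancestors~\cite{Bro06}. With Gentzen sequents, the leaf and the ancestor can be required to be equal. With \emph{linear nested sequents}~\cite{Lel15}, which are finite lists of Gentzen sequents, the lists lengthen as time advances and equality is too much to ask. One must then explain how to find cycles in an infinite proof (\emph{cycle recognition}) and how to recover an infinite proof from its cycles (\emph{unraveling}).

Lyon and Zenger~\cite{LZfull,LZconf} solved both problems for linear temporal logic ($\ltl$). Their result has four parts:
\begin{itemize}
\item[(i)] every linear nested sequent with a non-wellfounded proof is valid;
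\item[(ii)] every valid linear nested sequent has a non-wellfounded proof with the \emph{saturation recurrence property} (SRP);
\item[(iii)] every such proof can be transformed into a cyclic proof;
\item[(iv)] every cyclic proof can be transformed into a non-wellfounded proof with the SRP.
\end{itemize}
These are Theorems~4.1, 5.20, 6.3 and~6.18 of~\cite{LZfull}. The transformations are syntactic and preserve the end sequent, so validity and all three kinds of provability coincide. We reprove all four parts, with the same rules and the same notions of proof. The only outside result we use is K\H{o}nig's Lemma. Most of the work in~\cite{LZfull} goes into (ii) and (iv), and this is where our proof differs.

Our first simplification concerns (ii). The original proof adds disjunctive rules that explore every way of placing the focus, and reads the resulting tree as a game. It then applies Borel determinacy, and uses a second notion of trace to extract a suitable branch from a strategy of the refuting player. We show that the choice of focus can be fixed in advance: whenever nothing is in focus, focus a candidate that has had the fewest turns. The search then builds an ordinary derivation, and any branch that prevents it from being a proof describes a counter-model.

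Our second simplification concerns (iv). The original proof shifts whole cyclic proofs, pastes them together according to a schedule, and takes a limit. It then traces the branches of the limit back through the approximations, and analyzes them with a dependency order on buds and a separate descent argument. We instead call two sequents equivalent if they agree once their inert prefixes are deleted. This equivalence relates each bud to its companion and is a bisimulation for the rules. Hence a cyclic proof can be unfolded directly, one inference at a time. One observation about walks then gives both halves of the progress condition.

\smallskip
\noindent
\textbf{LTL and Related Arguments.} The logic $\ltl$ is due to Pnueli~\cite{Pnu77}. Tracking one eventuality at a time, and giving the eventualities turns in a fair order, are ideas from the focus games of Lange and Stirling~\cite{LanSti01}. These games also underlie the calculi of Br\"unnler and Lange~\cite{BruLan08} and of Marti and Venema~\cite{MarVen21}. A round-robin schedule already appears in~\cite[Lemma~5.18]{LZfull}, where it is run inside the strategy supplied by determinacy. Our point is that such a schedule can drive the search itself. Reading a counter-model off a bad branch of one search tree is standard (see, e.g.,~\cite{Bro06,DocRow19}), and our signed notation follows Smullyan~\cite{Smu68}.

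Our Lemma~\ref{lem:copy} isolates the single-inference step of the Shifting Lemma~\cite[Lemma~6.13]{LZfull}. For Grzegorczyk logics, Lyon~\cite{Lyo26} has since unraveled cyclic nested proofs by repeatedly lifting derivations along homomorphisms; completeness is there again obtained from a game. Facts like our Lemma~\ref{lem:walk} are folklore for trees with back edges (compare~\cite{IosSer17,Zen26}), and the idea of looking at exits from a subtree is used in~\cite[Lemma~6.8]{LZfull}. Our proofs of (i) and (iii) are condensed forms of the original ones, with the progress measures removed from (i).

\smallskip
\noindent
\textbf{Outline of Paper.} Sections~\ref{sec:prelims} and~\ref{sec:calculi} recall the logic and the calculi. Parts (i) and (ii) are proved in Sections~\ref{sec:sound} and~\ref{sec:complete}, and parts (iii) and (iv) in Section~\ref{sec:corr}. Section~\ref{sec:conc} comments on the scope of the method.

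\section{Logical Preliminaries: Linear Temporal Logic}\label{sec:prelims}

Formulae are built from countably many atoms $p,q,\ldots$ by the grammar
\[
A,B ::= p \mid \bot \mid A\to B \mid \X A \mid A\U B .
\]
A formula is \emph{complex} if it is neither an atom nor $\bot$.

\begin{definition}
A \emph{state sequence} $\sts=(\sigma_0,\sigma_1,\ldots)$ assigns a set of atoms to each $i\in\mathbb N$. Truth at time $i$ treats $\bot$ and $\to$ classically, and otherwise:
\begin{itemize}
\item $\sts,i\vDash p$ iff $p\in\sigma_i$;
\item $\sts,i\vDash \X A$ iff $\sts,i+1\vDash A$;
\item $\sts,i\vDash A\U B$ iff, for some $k\ge i$, we have $\sts,k\vDash B$ and $\sts,j\vDash A$ whenever $i\le j<k$.
\end{itemize}
\end{definition}

Separating the cases $k=i$ and $k>i$ shows that $A\U B$ is equivalent to $B\lor(A\land\X(A\U B))$.

\section{Linear Nested Sequents}\label{sec:calculi}

We recall the calculi of~\cite{LZfull}, writing the rules as a table so that they can be handled together.

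Each formula in a sequent carries an annotation, either $\foc$ (\emph{in focus}) or $\unf$ (\emph{unfocused}); we omit the latter. A \emph{linear nested sequent} (LNS) is a list
\[
\cG \;=\; \Gamma_0\vdash\Delta_0\sep\cdots\sep\Gamma_n\vdash\Delta_n \qquad (n\ge 0),
\]
whose \emph{antecedents} $\Gamma_i$ and \emph{consequents} $\Delta_i$ are finite sets of annotated formulae. At most one formula occurrence in the whole list may be in focus, and it must be an until-formula in an antecedent. If there is one, it is \emph{the focus} and $\cG$ is \emph{focused}. We call $\Gamma_i\vdash\Delta_i$ \emph{component $i$}. Component $n$ is the \emph{end component}, the others are \emph{interior}, and $n+1$ is the \emph{length} of $\cG$. An LNS is \emph{initial} if, for some $i$, either $\bot\in\Gamma_i$ or an atom lies in $\Gamma_i\cap\Delta_i$.

\begin{definition}
The \emph{entries} of $\cG$ are the pairs $\pos{i}{A}$ with $A$ in $\Gamma_i$ and $\ngt{i}{A}$ with $A$ in $\Delta_i$, annotations being ignored. The entry $\pos{i}{A}$ \emph{holds} in $\sts$ if $\sts,i\vDash A$, and $\ngt{i}{A}$ \emph{holds} in $\sts$ if $\sts,i\nvDash A$. We say that $\sts$ \emph{refutes} $\cG$ if all entries of $\cG$ hold in $\sts$, and that $\cG$ is \emph{valid} if no state sequence refutes it.
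\end{definition}

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\text{rule} & \text{principal formula} & \text{left (or only) cell} & \text{right cell}\\ \hline
{\to}\mathsf L & \pos{i}{(A\to B)} & \pos{i}{B} & \ngt{i}{A}\\
{\to}\mathsf R & \ngt{i}{(A\to B)} & \pos{i}{A},\ \ngt{i}{B} & \\
\X\mathsf L & \pos{i}{\X A} & \pos{i+1}{A} & \\
\X\mathsf R & \ngt{i}{\X A} & \ngt{i+1}{A} & \\
\UL & \pos{i}{(A\U B)^{\an}} & \pos{i}{B} & \pos{i}{A},\ \pos{i+1}{(A\U B)^{\an}}\\
\UR & \ngt{i}{(A\U B)} & \ngt{i}{A},\ \ngt{i}{B} & \ngt{i}{B},\ \ngt{i+1}{(A\U B)}
\end{array}
\]
\caption{The logical rules. In $\UL$, the annotation $\an\in\{\unf,\foc\}$ passes to the new copy of $A\U B$. All other formulae shown are unfocused.}\label{fig:rules}
\end{figure}

We read all rules from conclusion to premises. To apply a \emph{logical rule}, choose a complex formula occurrence in the conclusion, called \emph{principal}, and find its row in Figure~\ref{fig:rules}. The row has one or two cells. Each gives a premise, obtained by deleting the principal formula and inserting the formulae of the cell at the indicated places. If the cell mentions component $i+1$ and there is none, it is created. (In~\cite{LZfull}, the temporal rules carry a subscript $1$ or $2$ according to whether component $i$ is interior or the end component.) For example, $\UL$ in the end component reads
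\[
\frac{\cG\sep\Gamma,B\vdash\Delta\qquad\quad \cG\sep\Gamma,A\vdash\Delta\sep (A\U B)^{\an}\vdash{}}
{\cG\sep\Gamma,(A\U B)^{\an}\vdash\Delta}.
\]
There are also two unary \emph{focusing rules}. The rule $\foc$ applies to an unfocused LNS and puts an until-formula of some antecedent in focus. The rule $\unf$ applies to a focused LNS and makes the focus unfocused. In both cases we call the affected formula principal.

The instances just described are \emph{succinct}. The logical rules and $\foc$ also have \emph{preserving} instances, in which every premise additionally retains the principal formula as it stood in the conclusion. These are allowed provided that the premises are LNSs.

We will use three evident properties of the rules. They introduce only subformulae of the conclusion. They alter only the component of the principal formula and the next one. They delete an entry only if it is principal in a logical rule.

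A \emph{step} is a passage from the conclusion of a rule instance to one of its premises. A \emph{progress step} goes to the right premise of an instance of $\UL$ whose principal formula is the focus.

\begin{lemma}\label{lem:local}
The rules have the following properties.
\begin{enumerate}
\item[$(1)$] A complex entry holds in $\sts$ iff all entries in one of its cells hold in $\sts$.
\item[$(2)$] A step from a focused LNS loses the focus iff it is an application of $\unf$, or goes to the left premise of $\UL$ with the focus principal. Otherwise the same formula stays in focus. It moves one component to the right in a progress step, and stays in place in any other step.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) restates the clauses for $\to$ and $\X$ and the equivalence at the end of Section~\ref{sec:prelims}. For (2), a focus that is not principal is left alone, and the focus can be principal only in $\unf$ or $\UL$. In the latter case the instance is succinct, since otherwise its right premise would have two occurrences in focus. The claim can now be read off Figure~\ref{fig:rules}.
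\end{proof}

\subsection{Non-Wellfounded Proofs}

A \emph{derivation} of $\cG$ is a possibly infinite tree of LNSs, growing upward from the root $\cG$, in which each non-leaf node and its children form a rule instance. We apply terminology for LNSs to the nodes they label. A \emph{branch} is a maximal path from the root. It is \emph{progressing} if it contains infinitely many progress steps and all but finitely many of its nodes are focused. In particular, a progressing branch is infinite.

\begin{definition}
A derivation is a \emph{non-wellfounded proof}, or \emph{$\calci$-proof}, if its leaves are initial and its infinite branches are progressing.
\end{definition}

An LNS is \emph{saturated} if it is not initial and its interior components contain no complex formula. A derivation has the \emph{saturation recurrence property} (SRP) if each infinite branch has infinitely many saturated nodes.

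\subsection{Cyclic Proofs}

\begin{definition}\label{def:cyclic}
A pair $(w,v)$ of nodes of a derivation, with $w$ strictly below $v$, is a \emph{repetition} if
\begin{enumerate}
\item[$(1)$] $w$ and $v$ are saturated, they have the same end component, and $v$ is longer than $w$;
\item[$(2)$] the path from $w$ to $v$ consists of focused nodes and contains a progress step.
\end{enumerate}
A \emph{cyclic proof}, or \emph{$\calccyc$-proof}, of $\cG$ is a triple $(\pi,L,c)$, where $\pi$ is a finite derivation of $\cG$, $L$ is a set of leaves called \emph{buds}, all other leaves are initial, and $(c(b),b)$ is a repetition for each $b\in L$. We call $c(b)$ the \emph{companion} of $b$, and the path from $c(b)$ to $b$ the \emph{cycle} of $b$.
\end{definition}

\section{Soundness of Non-Wellfounded Proofs}\label{sec:sound}

We follow a counter-model up through a proof, turning left whenever we can. On such a branch, the focus cannot pass a time at which it is fulfilled.

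\begin{theorem}[Soundness of $\calci$]\label{thm:sound}
Every LNS with a non-wellfounded proof is valid.
\end{theorem}

\begin{proof}
Suppose that $\sts$ refutes the root of a non-wellfounded proof. A refuted node is not initial, so it is not a leaf. It has a refuted premise, by Lemma~\ref{lem:local}(1) and because focusing rules do not change entries. Always moving to the leftmost refuted premise therefore gives an infinite branch, which must be progressing.

By Lemma~\ref{lem:local}(2), a single formula $A\U B$ is in focus from some node of this branch onward. Say that it lies in component $i$ at that node. Then $\sts,i\vDash A\U B$, so $\sts,k\vDash B$ for some $k\ge i$. The focus advances infinitely often, one component at a time, so some progress step takes it from $k$ to $k+1$. The left premise of that inference adds only the entry $\pos{k}{B}$, and is thus refuted. This contradicts the choice of the branch.
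\end{proof}

\section{Completeness of Non-Wellfounded Proofs}\label{sec:complete}

Our search decomposes components from left to right and hands out the focus fairly. The left-to-right order gives the SRP. Fairness ensures that a branch which postpones an eventuality forever is progressing. The remaining branches either close or yield counter-models.

\subsection{Proof-Search Trees}

The \emph{front} of an LNS containing a complex formula is the least index of a component that contains one. The \emph{candidates} of an LNS are the until-formulae occurring in its antecedents. At a node of a derivation, the \emph{count} of a formula is the number of times $\foc$ has been applied to it, in any component, on the path from the root to that node.

\begin{definition}
A \emph{proof-search tree} for $\cG$ is a derivation grown from $\cG$ by treating each node according to the first clause below that applies. All instances are succinct, and all remaining choices are arbitrary.
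\begin{itemize}
\item[(S1)] If the node is initial or has no complex formula, it is a leaf.
\item[(S2)] If it is unfocused and has a candidate, apply $\foc$ to a candidate of least count.
\item[(S3)] Otherwise, apply a logical rule to a complex formula in the component at the front.
\end{itemize}
\end{definition}

Each clause can be carried out whenever it is reached, so every LNS has a proof-search tree.

\begin{lemma}\label{lem:front}
Along an infinite branch of a proof-search tree, the front is non-decreasing and unbounded. Moreover, every proof-search tree has the SRP.
\end{lemma}

\begin{proof}
No rule alters a component to the left of the front, so the front never decreases. Suppose that it is eventually constant, with value $i$. From then on, each use of (S3) lowers the total number of occurrences of $\to$, $\X$ and $\U$ in component $i$, and (S2) leaves this number unchanged. This is impossible, as (S2) is never used twice in a row.

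Let $n$ be the index of the end component of the root. At infinitely many nodes of the branch, the front has just increased to some value $i\ge n$. All logical rules below such a node were applied in components of index less than $i$, so they created no component of index greater than $i$. Hence component $i$ is the end component of the node. The node is not initial by (S1), so it is saturated.
\end{proof}

\subsection{Completeness}

Call a branch \emph{open} if it contains no initial node. By (S1), a branch of a proof-search tree is open iff it is infinite or ends in a non-initial LNS without complex formulae.

\begin{lemma}\label{lem:fair}
Let $\cB$ be an open branch of a proof-search tree, and let $E$ be the set of all entries of its nodes.
\begin{enumerate}
\item[$(1)$] For each complex entry in $E$, one of its cells is included in $E$.
\item[$(2)$] If $\pos{i}{(A\U B)}\in E$ and $\pos{k}{B}\notin E$ for all $k\ge i$, then $\cB$ is progressing.
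\end{enumerate}
\end{lemma}

\begin{proof}
(1) The entry eventually disappears, either because the last node of $\cB$ has no complex formula or by Lemma~\ref{lem:front}. At that step it is principal in a logical rule, so the next node includes one of its cells.

(2) Whenever $\UL$ is applied on $\cB$ to $A\U B$ in a component of index at least $i$, the hypothesis forces $\cB$ into the right premise, which has $A\U B$ in the next antecedent. So once the entry $\pos{i}{(A\U B)}$ has appeared, $A\U B$ remains a candidate. In particular, $\cB$ is infinite. By Lemma~\ref{lem:front}, it has a suffix $\cP$ on which $A\U B$ is always a candidate and the front is at least $i$.

We claim that (S2) is used only finitely often on $\cP$. If it ever selects $A\U B$ on $\cP$, then the focus is never lost again: the search does not use $\unf$, and $\cP$ takes the right premise whenever this focus is principal. If it never selects $A\U B$ on $\cP$, then the count of $A\U B$ has a constant value $m$ on $\cP$. Only formulae of count at most $m$ can then be selected, so each of the finitely many subformulae of the root is selected at most $m+1$ times on $\cP$. This proves the claim.

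Every unfocused node of $\cP$ is treated by (S2), so all but finitely many nodes of $\cB$ are focused. The focus is never to the left of the front, which tends to infinity. By Lemma~\ref{lem:local}(2), $\cB$ therefore contains infinitely many progress steps.
\end{proof}

\begin{theorem}[Completeness of $\calci$]\label{thm:complete}
If $\cG$ is valid, then every proof-search tree for $\cG$ is a non-wellfounded proof with the SRP.
\end{theorem}

\begin{proof}
The SRP holds by Lemma~\ref{lem:front}. If the tree is not a proof, then it has an open branch $\cB$ that is not progressing. Let $E$ be the set of entries on $\cB$, and put $\sigma_i:=\{p\mid\pos{i}{p}\in E\}$ for $i\in\mathbb N$. We show that every entry in $E$ holds in $\sts$, so that $\sts$ refutes $\cG$. The proof is by induction on the formula of the entry, for all indices and both signs at once.

\case{Atoms and $\bot$.} The entries $\pos{i}{p}\in E$ and $\ngt{i}{\bot}$ hold by definition. Since $\cB$ is open, $\pos{i}{\bot}\notin E$. Since atomic entries are never deleted, openness also shows that $\ngt{i}{p}\in E$ implies $\pos{i}{p}\notin E$, that is, $p\notin\sigma_i$.

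\case{Implication and next.} By Lemma~\ref{lem:fair}(1), $E$ includes a cell of the entry. This cell involves only proper subformulae, so the induction hypothesis and Lemma~\ref{lem:local}(1) apply.

\case{Until in an antecedent.} Let $\pos{i}{(A\U B)}\in E$. By Lemma~\ref{lem:fair}(2), there is a least $k\ge i$ with $\pos{k}{B}\in E$. Apply Lemma~\ref{lem:fair}(1) for $j=i,\ldots,k-1$ in turn. The left cell is excluded each time, so $\pos{j}{A}$ and $\pos{j+1}{(A\U B)}$ lie in $E$. By the induction hypothesis, $B$ is true at $k$ and $A$ is true at $i,\ldots,k-1$, as required.

\case{Until in a consequent.} Let $\ngt{i}{(A\U B)}\in E$, and suppose that $B$ is true at some $k\ge i$ and $A$ is true at $i,\ldots,k-1$. Apply Lemma~\ref{lem:fair}(1) for $j=i,\ldots,k-1$ in turn. The induction hypothesis gives $\ngt{j}{A}\notin E$, which excludes the left cell, so $\ngt{j+1}{(A\U B)}\in E$. Thus $\ngt{k}{(A\U B)}\in E$. Both cells of this entry contain $\ngt{k}{B}$, so $B$ is false at $k$ by the induction hypothesis, a contradiction.
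\end{proof}

By Lemma~\ref{lem:local}(1), a state sequence refuting a premise of a rule also refutes its conclusion. Theorems~\ref{thm:sound} and~\ref{thm:complete} therefore also give the invertibility of all rules of $\calci$.

\section{Correspondence between Non-Wellfounded and Cyclic Proofs}\label{sec:corr}

We turn to the two transformations, neither of which refers to the semantics. The first keeps a finite initial part of the given proof. The second repeats the inferences of the given proof, returning to the companion whenever it meets a bud.

\subsection{From Non-Wellfounded Proofs to Cyclic Proofs}

\begin{theorem}[Cycle recognition]\label{thm:fold}
Every non-wellfounded proof of $\cG$ with the SRP can be pruned to a cyclic proof of $\cG$.
\end{theorem}

\begin{proof}
Call a node $v$ a \emph{repeat} if $(w,v)$ is a repetition for some $w$. We first show that each infinite branch contains a repeat. Take a suffix of the branch consisting of focused nodes. It has infinitely many saturated nodes, and only finitely many components can be formed from subformulae of $\cG$. So infinitely many of these nodes share an end component. Choose two of them, $w$ below $v$, with a progress step in between. In a saturated LNS the focus lies in the end component. As the focus has moved to the right, $v$ is longer than $w$, and $(w,v)$ is a repetition.

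Now delete every node that lies strictly above a repeat. The remaining derivation has no infinite branch, so it is finite by K\H{o}nig's Lemma. Each of its leaves is initial or a repeat. Take the repeats as buds, and for each choose a witnessing node $w$ as its companion.
\end{proof}

\subsection{From Cyclic Proofs to Non-Wellfounded Proofs}

A bud differs from its companion only in components that can play no further part in a derivation. We begin by discarding these.

\begin{definition}
A component is \emph{inert} if it contains no complex formula and is not initial when viewed as an LNS of length one. The \emph{core} of an LNS is obtained by deleting its longest prefix of inert interior components. We write $\cG\approx\cH$ if $\cG$ and $\cH$ have the same core.
\end{definition}

Clearly $\approx$ is an equivalence relation. The core of a saturated LNS is its end component, so in a cyclic proof
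\begin{equation}\label{eq:bud}
b\approx c(b)\quad\text{for every bud } b.
\end{equation}

\begin{example}
Let $\cK$ be $(p\U q)^{\foc}\vdash p\U q$. Applying $\UL$ and then $\UR$, and taking the right premise each time, leads from $\cK$ to $p\vdash q\sep\cK$. This is the cycle in~\cite[Figure~3]{LZfull}. The same two steps lead on to $p\vdash q\sep p\vdash q\sep\cK$, and so forth. All of these LNSs have core $\cK$.
\end{example}

\begin{lemma}\label{lem:copy}
Let $\cG\approx\cH$.
\begin{enumerate}
\item[$(1)$] If $\cG$ is initial, focused or saturated, then $\cH$ has the same property.
\item[$(2)$] For each rule instance with conclusion $\cG$ and premises $\cG_1,\ldots,\cG_m$, there is an instance of the same rule, with the same annotated principal formula, whose conclusion is $\cH$ and whose premises $\cH_1,\ldots,\cH_m$ satisfy $\cH_j\approx\cG_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
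Write $\cG=\cI\sep\cK$ and $\cH=\cJ\sep\cK$, where $\cK$ is the common core and $\cI,\cJ$ are possibly empty lists of inert components. Prefixing inert components to an LNS gives an LNS with the same core, and does not affect being initial, focused or saturated. This gives (1). In (2), the principal formula is complex, so it lies in $\cK$ and the rule does not touch $\cI$. Thus $\cG_j=\cI\sep\cK_j$, where the $\cK_j$ are the premises of the same inference applied to $\cK$. Take $\cH_j:=\cJ\sep\cK_j$.
\end{proof}

We view a cyclic proof as a finite directed graph. It has a \emph{tree edge} from each conclusion to each of its premises, and a \emph{back edge} from each bud to its companion. Given an infinite walk in this graph, an edge or bud is \emph{recurrent} if the walk passes through it infinitely often.

\begin{lemma}\label{lem:walk}
For any infinite walk in a cyclic proof, a tree edge is recurrent iff it lies on the cycle of a recurrent bud.
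\end{lemma}

\begin{proof}
Let $e$ be a tree edge, and let $T$ be the subtree rooted at its upper end. The only edge entering $T$ is $e$. The edges leaving $T$ are the back edges of the buds $b\in T$ with $c(b)\notin T$, and these are exactly the buds whose cycles contain $e$. Entrances and exits alternate along the walk. Hence $e$ is recurrent iff one of these finitely many back edges is, that is, iff one of these buds is.
\end{proof}

\begin{theorem}[Unraveling]\label{thm:unravel}
Every cyclic proof of $\cG$ can be unraveled into a non-wellfounded proof of $\cG$ with the SRP.
\end{theorem}

\begin{proof}
Let $(\pi,L,c)$ be a cyclic proof of $\cG$. We build a derivation $\pi'$ from the root upward, assigning to each of its nodes $x$ a node $h(x)$ of $\pi$ with $x\approx h(x)$. The root is labeled $\cG$ and is assigned the root of $\pi$. Given $x$, let $v:=c(h(x))$ if $h(x)$ is a bud, and $v:=h(x)$ otherwise. Then $v$ is not a bud, and $x\approx v$ by~\eqref{eq:bud}.
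\begin{itemize}
\item If $v$ is a leaf, then it is initial. So is $x$, by Lemma~\ref{lem:copy}(1), and we make $x$ a leaf.
\item Otherwise, we copy the inference at $v$ to $x$ by Lemma~\ref{lem:copy}(2), and let $h$ send each premise of $x$ to the corresponding premise of $v$.
\end{itemize}
This defines a derivation of $\cG$ whose leaves are initial.

Let $x_0,x_1,\ldots$ be an infinite branch of $\pi'$. It determines an infinite walk, which goes from $h(x_n)$ to $h(x_{n+1})$ along one tree edge $e_n$, preceded by a back edge if $h(x_n)$ is a bud. By construction, the step from $x_n$ to $x_{n+1}$ is a progress step iff $e_n$ is.

Since $\pi$ is a finite tree, some bud $b$ is recurrent. The infinitely many $x_n$ with $h(x_n)=b$ are saturated by Lemma~\ref{lem:copy}(1), which gives the SRP. The cycle of $b$ contains a progress step, which is recurrent by Lemma~\ref{lem:walk}. So the branch has infinitely many progress steps. Finally, as there are only finitely many edges, $e_n$ is recurrent for all sufficiently large $n$. By Lemma~\ref{lem:walk} it then lies on a cycle, so its upper end $h(x_{n+1})$ is focused, and hence so is $x_{n+1}$. The branch is therefore progressing.
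\end{proof}

Together, the four theorems give the soundness and completeness of both calculi.

\begin{corollary}\label{cor:main}
For every LNS $\cG$, the following are equivalent:
\begin{enumerate}
\item[$(a)$] $\cG$ is valid;
\item[$(b)$] $\cG$ has an $\calci$-proof;
\item[$(c)$] $\cG$ has an $\calci$-proof with the SRP;
\item[$(d)$] $\cG$ has an $\calccyc$-proof.
\end{enumerate}
Moreover, the proofs in $(b)$--$(d)$ can be chosen to use only succinct instances and to avoid the rule $\unf$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:complete} gives $(a)\Rightarrow(c)$, the implication $(c)\Rightarrow(b)$ is trivial, and Theorem~\ref{thm:sound} gives $(b)\Rightarrow(a)$. Theorems~\ref{thm:fold} and~\ref{thm:unravel} give $(c)\Leftrightarrow(d)$. For the last claim, proof-search trees are succinct and avoid $\unf$, and pruning adds no inferences.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

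Theorem~\ref{thm:complete} applies to every proof-search tree. A cyclic proof of a valid LNS can therefore be found without backtracking, by following (S1)--(S3) and stopping each branch at its first repeat. This relies on a feature of $\ltl$: a focus that is never fulfilled is pushed forward forever, so there is never a reason to abandon it. We make no such claim for logics with branching time or alternating fixed points.

The unraveling argument uses less. It needs an equivalence on sequents that relates buds to their companions and satisfies Lemma~\ref{lem:copy}, while Lemma~\ref{lem:walk} holds in any finite tree with back edges from leaves to ancestors. It would be interesting to know which cyclic nested or labeled calculi admit such an equivalence.

\begin{thebibliography}{99}

\bibitem{Bro06} J.~Brotherston (2006): \emph{Sequent Calculus Proof Systems for Inductive Definitions}. PhD thesis, University of Edinburgh.

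\bibitem{BruLan08} K.~Br\"unnler and M.~Lange (2008): \emph{Cut-free sequent systems for temporal logic}. Journal of Logic and Algebraic Programming 76(2), pp.~216--225.

\bibitem{DocRow19} S.~Docherty and R.~N.~S. Rowe (2019): \emph{A non-wellfounded, labelled proof system for propositional dynamic logic}. In: TABLEAUX 2019. arXiv:1905.06143.

\bibitem{IosSer17} R.~Iosif and C.~Serban (2017): \emph{Complete cyclic proof systems for inductive entailments}. arXiv:1707.02415.

\bibitem{LanSti01} M.~Lange and C.~Stirling (2001): \emph{Focus games for satisfiability and completeness of temporal logic}. In: LICS 2001, pp.~357--365.

\bibitem{Lel15} B.~Lellmann (2015): \emph{Linear nested sequents, 2-sequents and hypersequents}. In: TABLEAUX 2015, LNCS 9323, pp.~135--150.

\bibitem{Lyo26} T.~S. Lyon (2026): \emph{Unraveling loops, recognizing cycles: Cyclic nested sequents for (intuitionistic) Grzegorczyk logic}. arXiv:2612.11111.

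\bibitem{LZfull} T.~S. Lyon and L.~Zenger (2026): \emph{Non-wellfounded and cyclic proofs for LTL: A syntactic correspondence with linear nested sequents (full version)}. arXiv:2606.03413.

\bibitem{LZconf} T.~S. Lyon and L.~Zenger (2026): \emph{Non-wellfounded and cyclic proofs for LTL: A syntactic correspondence with linear nested sequents}. In: GandALF 2026. arXiv:2610.18798.

\bibitem{MarVen21} J.~Marti and Y.~Venema (2021): \emph{Focus-style proof systems and interpolation for the alternation-free $\mu$-calculus}. arXiv:2103.01671.

\bibitem{Pnu77} A.~Pnueli (1977): \emph{The temporal logic of programs}. In: FOCS 1977, pp.~46--57.

\bibitem{Smu68} R.~M. Smullyan (1968): \emph{First-Order Logic}. Springer.

\bibitem{Zen26} L.~Zenger (2026): \emph{Intuitionistic common knowledge}. arXiv:2605.00523.

\end{thebibliography}

\end{document}
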